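\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\RANK}{rank}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Distance Bound for\\
    Locally Repairable Codes with Unequal Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    A distributed storage system may need to repair some nodes faster, or under more simultaneous failures, than others.
    Locally repairable codes with unequal $(r,\delta)$-locality model this requirement.
    Kim and Lee proved a Singleton-type bound on the minimum distance of such codes
    by first bounding codes with an auxiliary layered structure and then eliminating the layer sizes.
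    In this paper, we prove their bound directly, with no additional hypothesis.
    The proof is one induction with two short cases, and it needs only linear algebra and the classical Singleton bound.
    The same induction gives their refinement for two localities, and it improves their closed-form bound for some parameters.
    We also give short proofs of their dimension bound and of the optimality of their construction.
\end{abstract}

\section{Introduction}

\subsection{Background}

In a \emph{locally repairable code} (LRC), a lost symbol can be rebuilt from at most $r$ other symbols.
Gopalan \emph{et al.} \cite{Gopalan} showed that this property reduces the achievable minimum distance.
Their bound was extended in \cite{Prakash,Kamath} to \emph{$(r,\delta)$-locality},
where every repair group tolerates $\delta-1$ erasures.

Several works let the locality differ between classes of symbols.
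For $\delta=2$, Kadhe and Sprintson \cite{Kadhe} gave a bound in terms of the exact locality of each symbol.
Zeh and Yaakobi \cite{Zeh} gave one under \emph{disjointness}, meaning that every repair group stays inside one class.
The disjoint setting was extended to unequal local distances in \cite{Chen,KimDisjoint},
and codes with pairwise disjoint repair groups were studied further in \cite{Martinez}.

Kim and Lee \cite{KimLee} needed neither exact localities nor disjointness.
Their main theorem \cite[Thm.~2]{KimLee} is a closed-form distance bound
that assumes only an ordering of the pairs $(r_j,\delta_j)$.%
\footnote{All statement numbers and comparisons refer to the arXiv text of \cite{KimLee}.}
Their proof, the only one we know in this generality, has three stages.
First, the symbols are regrouped into \emph{layers} according to the best locality they happen to have,
and the distance is bounded in terms of the ranks of the layers.
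Second, these ranks are bounded in terms of the layer sizes.
Third, the resulting expression is compared with the desired one.
The last stage tracks the quotients and remainders of all layer sizes,
and uses a separate algorithm to cut a signed sum into blocks.

\subsection{Contributions and Organization}

We prove the main theorem of \cite{KimLee} (Theorem~\ref{thm:dist} below) without layers,
so that neither the rank estimates nor the comparison is needed.
The whole proof consists of Lemma~\ref{lem:red}, the induction in Proposition~\ref{prop:main}, and a substitution.

The framework is not new.
Growing a set of small rank from repair groups is the method of \cite{Gopalan,Prakash,Kamath},
and it is phrased through rank and nullity in \cite{Westerback}.
Building such a set under a prescribed rank budget and then shortening the code is the method of \cite{Cadambe};
see also \cite{Grezet}.
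The closest arguments for several classes are those of \cite{Zeh,Chen},
which go through the classes in order and take a prescribed amount of redundancy from each.
However, \cite{Zeh} treats only $\delta=2$,
and the induction in \cite{Chen} assumes disjointness and conditions on the class sizes.

Our contribution is the treatment of the case in which the growth stalls,
because the current set already spans the first $j$ classes.
We then discard the current set and take the union of those classes instead.
Its rank is within the budget and its size is given, so its redundancy is large enough by one subtraction.
The redundancy of an initial union of layers also appears in \cite[Lem.~6]{KimLee},
but there its rank and size are unknowns that must be eliminated later.

Section~\ref{sect:prelim} contains the preliminaries, and Section~\ref{sect:UL} defines unequal locality.
The upper bounds are proved in Section~\ref{sect:bounds}, and their tightness in Section~\ref{sect:construction}.
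Section~\ref{sect:further} draws sharper bounds from the same induction, and Section~\ref{sect:conclusion} concludes.
Theorems~\ref{thm:dim}--\ref{thm:opt} are due to Kim and Lee and carry the same numbers as in \cite{KimLee},
except that we drop the ordering hypothesis from Theorem~\ref{thm:dim}.

\section{Preliminaries} \label{sect:prelim}

\subsection{Notation}

Throughout, $\mathscr{C}$ is a linear $[n,k,d]$ code with $k\geq1$ and generator matrix $G$.

\begin{enumerate}
    \item We write $[n]=\{1,\ldots,n\}$, and $\sqcup$ for a disjoint union.
    \item For $\mathcal{T}\subset[n]$, the restriction of $\mathscr{C}$ to $\mathcal{T}$ is
        $\mathscr{C}\rvert_{\mathcal{T}}$. Its minimum distance is $d(\mathscr{C}\rvert_{\mathcal{T}})$,
        taken to be infinite for the zero code.
    \item The dimension of $\mathscr{C}\rvert_{\mathcal{T}}$, which is the rank of the columns of $G$ indexed by
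        $\mathcal{T}$, is $\RANK(\mathcal{T})$.
        We say that $\mathcal{T}$ \emph{spans} $i$ if the $i$th column lies in the span of these columns.
    \item The \emph{redundancy} of $\mathcal{T}$ is $\gamma(\mathcal{T})=\lvert\mathcal{T}\rvert-\RANK(\mathcal{T})$.
\end{enumerate}

\subsection{Minimum Distance}

The Singleton bound states that a linear code of length $\nu$ and dimension $\kappa\geq1$
has minimum distance at most $\nu-\kappa+1$.
We use it in the following form, which combines two standard facts (compare \cite{Kamath,Cadambe}).

\begin{lemma} \label{lem:red}
    If $\mathcal{S},\mathcal{T}\subset[n]$ satisfy $\RANK(\mathcal{T}\cup\mathcal{S})>\RANK(\mathcal{T})$, then
    \begin{equation}
        \gamma(\mathcal{T}\cup\mathcal{S})\geq\gamma(\mathcal{T})+d(\mathscr{C}\rvert_{\mathcal{S}})-1. \label{eq:step}
    \end{equation}
    In particular, if $\RANK(\mathcal{T})<k$, then
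    \begin{equation}
        d\leq n-k+1-\gamma(\mathcal{T}). \label{eq:final}
    \end{equation}
\end{lemma}

\begin{proof}
    Take the codewords that vanish on $\mathcal{T}$ and restrict them to $\mathcal{S}\setminus\mathcal{T}$.
    The resulting code is a copy of the kernel of the restriction map
    $\mathscr{C}\rvert_{\mathcal{T}\cup\mathcal{S}}\to\mathscr{C}\rvert_{\mathcal{T}}$,
    so its dimension is $\kappa=\RANK(\mathcal{T}\cup\mathcal{S})-\RANK(\mathcal{T})\geq1$.
    Its words, extended by zeros on $\mathcal{S}\cap\mathcal{T}$, belong to $\mathscr{C}\rvert_{\mathcal{S}}$.
    The Singleton bound therefore gives
    \begin{equation*}
        d(\mathscr{C}\rvert_{\mathcal{S}})-1\leq\lvert\mathcal{S}\setminus\mathcal{T}\rvert-\kappa
            =\gamma(\mathcal{T}\cup\mathcal{S})-\gamma(\mathcal{T}).
    \end{equation*}
    For \eqref{eq:final}, take $\mathcal{S}=[n]$.
\end{proof}

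\subsection{$(r,\delta)$-Locality}

\begin{definition}[$(r,\delta)$-locality \cite{Prakash}]
    Let $r\geq1$ and $\delta\geq2$ be integers.
    Symbol $i$ has $(r,\delta)$-locality if $i$ lies in a set $\mathcal{S}_i\subset[n]$, called a repair group, with
    $\lvert\mathcal{S}_i\rvert\leq r+\delta-1$ and $d(\mathscr{C}\rvert_{\mathcal{S}_i})\geq\delta$.
\end{definition}

By the Singleton bound, such a repair group has rank at most $r$.

\section{Unequal Locality} \label{sect:UL}

We work in the setting of \cite[Defs.~2 and 3]{KimLee}.
The pairs $(r_j,\delta_j)$ are required to be distinct there, but we do not need this.

\begin{definition}[Unequal locality]
    The code $\mathscr{C}$ has unequal locality with parameters $\{(n_j,r_j,\delta_j)\}_{j\in[s^*]}$
    if there is a partition $[n]=\mathcal{N}_1\sqcup\cdots\sqcup\mathcal{N}_{s^*}$ into classes of sizes
    $\lvert\mathcal{N}_j\rvert=n_j$ such that each symbol in $\mathcal{N}_j$ has $(r_j,\delta_j)$-locality.
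    We fix a corresponding repair group $\mathcal{S}_i$ for each symbol $i$, and put
    \begin{equation*}
        m_j=\frac{n_j}{r_j+\delta_j-1},\qquad \mathcal{N}_{\leq j}=\mathcal{N}_1\sqcup\cdots\sqcup\mathcal{N}_j.
    \end{equation*}
\end{definition}

Repair groups may overlap and may meet several classes.
A symbol may have better locality than its class requires, and $m_j$ need not be an integer.

\begin{definition}[Ordered-$(r,\delta)$]
    The parameters are ordered if $r_1\leq\cdots\leq r_{s^*}$ and $\delta_1\geq\cdots\geq\delta_{s^*}$.
\end{definition}

For ordered parameters, we have
\begin{equation}
    \RANK(\mathcal{S}_i)\leq r_j\quad\text{and}\quad d(\mathscr{C}\rvert_{\mathcal{S}_i})\geq\delta_j
        \qquad\text{for all } i\in\mathcal{N}_{\leq j}. \label{eq:ordered}
\end{equation}
The proof of the distance bound uses nothing else about the repair groups, apart from $i\in\mathcal{S}_i$.

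\section{Upper Bounds Based on Unequal Locality} \label{sect:bounds}

We begin with the dimension bound, which is not used in the proof of the distance bound.

\begin{theorem}[Dimension upper bound] \label{thm:dim}
    Every code with unequal locality, whether or not its parameters are ordered, satisfies
    \begin{equation*}
        k\leq\sum_{j=1}^{s^*}m_jr_j.
    \end{equation*}
\end{theorem}

\begin{proof}
    Give each $i\in\mathcal{N}_j$ the weight $w_i=r_j/(r_j+\delta_j-1)$, so that the total weight is $\sum_jm_jr_j$.
    Let $\mathcal{T}$ be a maximal set with $\RANK(\mathcal{T})\leq\sum_{i\in\mathcal{T}}w_i$;
    one exists because the empty set satisfies the inequality.
    It suffices to show that $\mathcal{T}=[n]$.

    Otherwise, choose $i\notin\mathcal{T}$ of least weight, say $i\in\mathcal{N}_j$,
    and let $u=\lvert\mathcal{S}_i\setminus\mathcal{T}\rvert\geq1$.
    Adding $\mathcal{S}_i$ to $\mathcal{T}$ raises the weight by at least $uw_i$.
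    By \eqref{eq:step}, it raises the rank by at most $\max\{0,u-(\delta_j-1)\}$,
    which is at most $uw_i$ since $u\leq r_j+\delta_j-1$.
    This contradicts the maximality of $\mathcal{T}$.
\end{proof}

By \eqref{eq:final}, a distance bound follows from a set of rank less than $k$ and large redundancy.
The next proposition finds a set that does as well as $t_j$ independent, disjoint MDS repair groups of full size
from each class $j$ would do, whether or not the code has such groups.

\begin{proposition} \label{prop:main}
    Let $\mathscr{C}$ have unequal locality with ordered parameters.
    For integers $t_1,\ldots,t_{s^*}\geq0$, put $a=\sum_jt_jr_j$ and $b=\sum_jt_j(\delta_j-1)$.
    Suppose that $a<k$ and
    \begin{equation}
        \sum_{h=1}^{j}t_h(r_h+\delta_h-1)\leq\lvert\mathcal{N}_{\leq j}\rvert+r_j
            \qquad\text{for all } j<s^*. \label{eq:room}
    \end{equation}
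    Then some $\mathcal{T}\subset[n]$ has $\RANK(\mathcal{T})\leq a$ and $\gamma(\mathcal{T})\geq b$.
    Consequently, $d\leq n-k+1-b$.
\end{proposition}

\begin{proof}
    We use induction on $\sum_jt_j$. If the sum is zero, take $\mathcal{T}=\emptyset$.
    Otherwise, let $j$ be the largest index with $t_j>0$.
    Lowering $t_j$ by one preserves the hypotheses, so there is a set $\mathcal{Q}$ with
    \begin{equation*}
        \RANK(\mathcal{Q})\leq a-r_j,\qquad\gamma(\mathcal{Q})\geq b-(\delta_j-1).
    \end{equation*}

    \emph{Case 1}: $\mathcal{Q}$ fails to span some $i\in\mathcal{N}_{\leq j}$.\\
    Take $\mathcal{T}=\mathcal{Q}\cup\mathcal{S}_i$.
    By \eqref{eq:ordered}, we have $\RANK(\mathcal{Q})<\RANK(\mathcal{T})\leq\RANK(\mathcal{Q})+r_j\leq a$,
    and then \eqref{eq:step} gives $\gamma(\mathcal{T})\geq\gamma(\mathcal{Q})+\delta_j-1\geq b$.

    \emph{Case 2}: $\mathcal{Q}$ spans every $i\in\mathcal{N}_{\leq j}$.\\
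    Take $\mathcal{T}=\mathcal{N}_{\leq j}$.
    Then $\RANK(\mathcal{T})\leq\RANK(\mathcal{Q})\leq a-r_j<k$, so $\mathcal{T}\neq[n]$ and $j<s^*$.
    By the choice of $j$, condition \eqref{eq:room} reads $a+b\leq\lvert\mathcal{T}\rvert+r_j$.
    Hence $\gamma(\mathcal{T})\geq\lvert\mathcal{T}\rvert-(a-r_j)\geq b$.

    This completes the induction. Since $a<k$, the bound on $d$ follows from \eqref{eq:final}.
\end{proof}

The main theorem of \cite{KimLee} corresponds to one choice of the integers $t_j$.

\begin{theorem}[Minimum distance upper bound] \label{thm:dist}
    Every code having unequal locality with ordered parameters satisfies
    \begin{equation}
        d\leq n-k+1-\sum_{j=1}^{s-1}\lfloor m_j\rfloor(\delta_j-1)
            -\left(\left\lceil\frac{k-\sum_{j=1}^{s-1}\lfloor m_j\rfloor r_j}{r_s}\right\rceil-1\right)(\delta_s-1),
            \label{eq:KL}
    \end{equation}
    where
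    \begin{equation*}
        s=1+\max\Bigl\{0\leq j\leq s^*-1 \Bigm| \sum_{h=1}^{j}\lfloor m_h\rfloor r_h<k\Bigr\}.
    \end{equation*}
\end{theorem}

\begin{proof}
    Let $k'=k-\sum_{j<s}\lfloor m_j\rfloor r_j$, which is positive by the definition of $s$, and set
    \begin{equation}
        t_j=\lfloor m_j\rfloor\ \ (j<s),\qquad t_s=\lceil k'/r_s\rceil-1,\qquad t_j=0\ \ (j>s). \label{eq:choice}
    \end{equation}
    Then $0\leq t_sr_s<k'$, so $\sum_jt_jr_j<k$.
    If $s<s^*$, the definition of $s$ also gives $k'\leq\lfloor m_s\rfloor r_s$, so $t_s<m_s$.
    Thus $t_j\leq m_j$, that is, $t_j(r_j+\delta_j-1)\leq n_j$, for every $j<s^*$.
    Summing gives \eqref{eq:room}, and Proposition~\ref{prop:main} yields \eqref{eq:KL}.
\end{proof}

\section{Optimal Code Construction} \label{sect:construction}

Both bounds are attained when the $m_j$ are integers.
The codes are those of \cite[Construction~1]{KimLee}, which follows \cite{Silberstein,Kadhe}:
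a Gabidulin code \cite{Gabidulin} is followed by local MDS codes.
We describe them through their evaluation points.

\begin{construction}[Gabidulin-based LRC] \label{cnstrct}
    Let the $m_j$ be positive integers, and let $1\leq k\leq M\leq e$, where $M=\sum_jm_jr_j$.
    Let $q$ be such that an $[r_j+\delta_j-1,r_j,\delta_j]_q$ MDS code exists for each $j$.
    \begin{enumerate}
        \item Choose $M$ elements of $\mathbb{F}_{q^e}$ that are linearly independent over $\mathbb{F}_q$.
            Split them into row vectors, with $m_j$ vectors of length $r_j$ for each class $j$.
        \item Multiply each vector by a generator matrix of the MDS code of its class.
            Each product is a local group of points, and together they give $y_1,\ldots,y_n\in\mathbb{F}_{q^e}$.
        \item The codewords are $(f(y_1),\ldots,f(y_n))$,
            where $f(x)=\sum_{h=0}^{k-1}f_hx^{q^h}$ with $f_h\in\mathbb{F}_{q^e}$.
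    \end{enumerate}
\end{construction}

Since $f$ is $\mathbb{F}_q$-linear, the restriction of a codeword to a local group lies in the corresponding MDS code,
extended to $\mathbb{F}_{q^e}$. The code therefore has the required unequal locality.
The rank count \eqref{eq:roots} below is the one used in \cite{Silberstein,KimLee}.
We finish with a direct count in place of the exchange algorithm of \cite[Lem.~8]{KimLee}.
Related optimality results appear in \cite{Martinez,KimLetter}.

\begin{theorem}[Optimality] \label{thm:opt}
    For ordered parameters, the code of Construction~\ref{cnstrct} has dimension $k$ and meets \eqref{eq:KL} with equality.
\end{theorem}

\begin{proof}
    List the local groups in the order of their classes, and let the $l$th group have parameters $(r^{(l)},\delta^{(l)})$.
    Let $L\geq0$ be the largest integer with $r^{(1)}+\cdots+r^{(L)}<k$.
    As $k\leq M$, the first $L$ groups include exactly $t_j$ groups of class $j$, with $t_j$ as in \eqref{eq:choice}.

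    Let $f\neq0$, and suppose that its codeword has $z_l$ zeros in the $l$th group.
    By the MDS property, the corresponding points span an $\mathbb{F}_q$-space of dimension $\min(z_l,r^{(l)})$,
    and the sum of these spaces over $l$ is direct.
    The polynomial $f$ vanishes on this sum and has degree at most $q^{k-1}$, so
    \begin{equation}
        \sum_l\min(z_l,r^{(l)})\leq k-1. \label{eq:roots}
    \end{equation}
    Since $r^{(l)}$ is nondecreasing, \eqref{eq:roots} allows at most $L$ groups with $z_l>r^{(l)}$.
    In each of them, $z_l-r^{(l)}\leq\delta^{(l)}-1$. Since $\delta^{(l)}$ is nonincreasing, we get
    \begin{equation*}
        \sum_lz_l\leq k-1+\sum_{l=1}^{L}(\delta^{(l)}-1)=k-1+\sum_jt_j(\delta_j-1).
    \end{equation*}
    This is less than $n=M+\sum_jm_j(\delta_j-1)$, so the codeword is nonzero and the dimension is $k$.
    The same inequality shows that $d$ is at least the right-hand side of \eqref{eq:KL},
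    and Theorem~\ref{thm:dist} gives equality.
\end{proof}

The choice $k=M$ gives equality in Theorem~\ref{thm:dim}.

\section{Further Results} \label{sect:further}

The choice \eqref{eq:choice} uses neither the extra term $r_j$ in \eqref{eq:room}
nor the symbols lost in rounding $m_j$ down.
Other choices can give better bounds.

\subsection{Two Different Localities}

The refinement \cite[Prop.~4]{KimLee}, which has a separate proof there, is also an instance of Proposition~\ref{prop:main}.

\begin{corollary}
    Let $\mathscr{C}$ have unequal locality with ordered parameters and $s^*=2$.
    Suppose that the remainder of $n_1$ modulo $r_1+\delta_1-1$ is either zero or at least $\delta_1-1$.
    Then Theorem~\ref{thm:dist} holds with $\lceil m_1\rceil$ in place of $\lfloor m_1\rfloor$,
    both in \eqref{eq:KL} and in the definition of $s$.
\end{corollary}

\begin{proof}
    The hypothesis gives $\lceil m_1\rceil(r_1+\delta_1-1)\leq n_1+r_1$,
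    so \eqref{eq:room} holds whenever $t_1\leq\lceil m_1\rceil$.
    If $\lceil m_1\rceil r_1\geq k$, take $t_1=\lceil k/r_1\rceil-1$ and $t_2=0$.
    Otherwise, take $t_1=\lceil m_1\rceil$ and $t_2=\lceil(k-t_1r_1)/r_2\rceil-1$.
    In both cases $t_1r_1+t_2r_2<k$, and Proposition~\ref{prop:main} applies.
\end{proof}

\subsection{More Than Two Localities}

Proposition~\ref{prop:main} can also be strictly tighter than \eqref{eq:KL} when there are more classes.

\begin{example}
    Let $n=17$ and $k=10$, with parameters $\{(4,2,2),(6,3,2),(7,6,2)\}$.
    Theorem~\ref{thm:dist} uses $(t_1,t_2,t_3)=(1,1,0)$ and gives $d\leq6$.
    The choice $(2,1,0)$ has $a=7<k$, and it satisfies \eqref{eq:room} because $6\leq4+2$ and $10\leq10+3$.
    Hence $d\leq5$.
    This value is attained by Construction~\ref{cnstrct} with parameters $\{(6,2,2),(4,3,2),(7,6,2)\}$.
    That code meets the original requirement, since $(2,2)$-locality implies $(3,2)$-locality.
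\end{example}

\section{Conclusion} \label{sect:conclusion}

The distance bound of Kim and Lee follows from the Singleton bound by a single induction.
Each step either adds one repair group or replaces the current set by the union of the first $j$ classes.
The argument works with the given class sizes throughout, and so it needs no layered locality.

\end{document}
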